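\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\fhi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Forced resonant waves by a single contraction]{Quasi-periodic solutions of completely resonant forced wave equations by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Berti and Procesi on two-frequency solutions of periodically forced, completely resonant wave equations on the circle. Rational forcing frequencies (Case A) and irrational ones (Case B) are handled by the same contraction near one travelling wave, without critical point theory. In Case A the leading coefficient of the nonlinearity may change sign, provided that its mean is not zero.
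\end{abstract}
\maketitle

{\small Keywords: nonlinear wave equation, complete resonance, quasi-periodic solutions, averaging, contraction mapping.

AMS subject classification: 35L05, 35B15, 37K50.}

\section{Introduction}

This paper concerns small quasi-periodic solutions of
\begin{equation}\label{wave}
v_{tt}-v_{xx}+f(\omega_1t,v)=0,\qquad v(t,x+2\pi)=v(t,x),
\end{equation}
where $f(\fhi_1,v)=a(\fhi_1)v^{2d-1}+O(v^{2d})$ has period $2\pi$ in $\fhi_1$ and $d\ge2$ is an integer. The forcing frequency $\omega_1>0$ may be rational (Case A) or irrational (Case B).

Periodic solutions of completely resonant wave equations have been studied since the work of Rabinowitz \cite{R} on forced vibrations. For free vibrations see \cite{LS,Bo,BaP,BB,BaB}. Solutions with two frequencies were found for autonomous equations with cubic leading term by Procesi \cite{P} and Baldi \cite{Ba}, who reduce the bifurcation equation to ordinary differential equations.

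The forced problem \eqref{wave} was solved by Berti and Procesi \cite{BP}. The hard case is Case A, where the coefficient $a$ couples the waves travelling in the two directions, so that the bifurcation equation is an integro-differential system. They reduce it to finite dimension, estimate and extend a reduced action functional, and apply a linking theorem. A priori bounds on Palais--Smale sequences then place the critical point in the region where the reduction is valid. For Case B they give a separate argument, based on the implicit function theorem. We know of no other proof of their result in Case A.

We show that Case A needs none of this variational machinery, and that one fixed point argument proves both theorems.

\subsection{Main results}
Put $\omega_2=1+\eps$ and $\T=\R/2\pi\Z$. The function $v(t,x)=u(\omega_1t,\omega_2t+x)$ solves \eqref{wave} if $u:\T^2\to\R$ solves
\begin{equation}\label{torus}
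(\omega_1\partial_{\fhi_1}+\eps\partial_{\fhi_2})
(\omega_1\partial_{\fhi_1}+(2+\eps)\partial_{\fhi_2})u+f(\fhi_1,u)=0 .
\end{equation}
The \emph{modes} of $u=\sum\hat u_le^{\mathrm il\cdot\fhi}$ are the $l\in\Z^2$ with $\hat u_l\ne0$. We call $v$ \emph{quasi-periodic with two frequencies} if $\omega_1/\omega_2\notin\Q$ and $u$ has two linearly independent modes. Such a $v$ is not periodic in time.

Write $\nu=2d-1$, $a=a_\nu$, and $\av{\cdot}$ for the mean value. The basic hypothesis is that of \cite{BP}:
\begin{itemize}
\item[\bf(H)] $f(\fhi_1,u)=\sum_{j\ge\nu}a_j(\fhi_1)u^j$, where $\sum_j|a_j|_{H^1(\T)}r^j<\infty$ for some $r>0$, and some $a_j$ is not constant.
\end{itemize}
Let $[j]=\max\{1,|j|\}$, and let $\HH_{\sigma,s}$ be the space of real functions on $\T^2$ with
\[
|u|_{\sigma,s}=\sum_{l\in\Z^2}|\hat u_l|\,e^{\sigma|l_2|}[l_1]^s<\infty .
\]
For functions of $x\in\T$ put $|y|_\sigma=\sum_j|\hat y_j|e^{\sigma|j|}$.

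Let $0<\gamma<1/6$. The set $\mathcal B_\gamma$ consists of the $\eps$ with $0<|\eps|<1$ and
\[
|l_1+\eps l_2|>\frac{\gamma}{|l_2|}\qquad\forall\, l_1,l_2\in\Z\setminus\{0\}.
\]
The set $\mathcal C_\gamma$ consists of the $(\eps,\omega_1)$ such that $0<|\eps|<1$, $1<\omega_1<2$, both $\omega_1$ and $\omega_1/\omega_2$ are irrational, and
\[
|\omega_1l_1+\eps l_2|,\ |\omega_1l_1+(2+\eps)l_2|>\frac{\gamma}{|l_1|+|l_2|}
\qquad\forall\, l_1,l_2\in\Z\setminus\{0\}.
\]
These sets are uncountable and have measure zero (Lemma \ref{sets}).

\begin{thmA}
Let $\omega_1=n/m$ with $n,m$ coprime positive integers. Assume {\bf(H)} and $\av a\ne0$, and fix $\bar s\in(2,5/2)$. There are $\bar\sigma,\bar\eps,\bar C>0$, independent of $m$ and $\gamma$, with the following property. If $\eps\in\mathcal B_\gamma$ and $|\eps|\gamma^{-1}\le\bar\eps/m^2$, then \eqref{torus} has a classical solution $u\in\HH_{\bar\sigma,\bar s}$ with
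\begin{equation}\label{estA}
\Big|u-|\eps|^{\frac1{2(d-1)}}\bar q_\eps\Big|_{\bar\sigma,\bar s}
\le\bar C\,\frac{m^2}{\gamma\,\omega_1^3}\,|\eps|^{\frac{2d-1}{2(d-1)}}
\end{equation}
for some nonzero $\bar q_\eps=\bar q_+(\fhi_2)+\bar q_-(2m\fhi_1-n\fhi_2)\in\HH_{\bar\sigma,\bar s}$.

The corresponding solution $v$ of \eqref{wave} is quasi-periodic with the two frequencies $n/m$ and $1+\eps$. For every $t$, the right side of \eqref{estA} also bounds
\[
\Big|v(t,x)-|\eps|^{\frac1{2(d-1)}}\big[\bar q_+(x+(1+\eps)t)+\bar q_-((1-\eps)nt-nx)\big]\Big|_{\bar\sigma}.
\]
\end{thmA}

\begin{thmB}
Assume {\bf(H)}, $\av a\ne0$, and that $f(\cdot,u)$ lies in the Sobolev space $H^s(\T)$, $s\ge1$, for every $u\in(-r,r)$. Fix $0<\bar s<s-1/2$. There are $\bar\sigma,\bar\eps,\bar C>0$ with the following property. If $(\eps,\omega_1)\in\mathcal C_\gamma$, $|\eps|\gamma^{-1}<\bar\eps$ and $\eps\av a>0$, then \eqref{torus} has a classical solution $u\in\HH_{\bar\sigma,\bar s+2}$ with
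\begin{equation}\label{estB}
\Big|u-|\eps|^{\frac1{2(d-1)}}\bar q_\eps(\fhi_2)\Big|_{\bar\sigma,\bar s+2}
\le\frac{\bar C}{\gamma}\,|\eps|^{\frac{2d-1}{2(d-1)}}
\end{equation}
for some $\bar q_\eps$ with $0<|\bar q_\eps|_{\bar\sigma}<\infty$.

The corresponding solution $v$ of \eqref{wave} is quasi-periodic with the two frequencies $\omega_1$ and $1+\eps$. For every $t$, the right side of \eqref{estB} also bounds
$\big|v(t,x)-|\eps|^{\frac1{2(d-1)}}\bar q_\eps(x+(1+\eps)t)\big|_{\bar\sigma}$.
\end{thmB}

\begin{rem}
These statements contain Theorems A and B of \cite{BP}. There, Theorem A requires that $a$ never vanish, which implies $\av a\ne0$, and Theorem B has $\bar s$ in place of $\bar s+2$. As in \cite{BP}, Theorem A covers both signs of $\eps$, and its constants are chosen after $\omega_1$; see also Remark \ref{uniform}.
\end{rem}

The proof rests on two observations. We look for solutions of period $2\pi/K$ in $x$, where $K$ is a fixed integer, independent of $\eps$.
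\begin{enumerate}
\item For large $K$, the resonant modes interact only through the mean of $a$ and a far tail of its Fourier series (Lemma \ref{average}). The bifurcation equation is therefore almost solved by a single travelling wave, whose profile satisfies $U''+U^\nu=0$. The sign of $\eps\av a$ selects the direction of this wave.
\item On the waves travelling in the opposite direction, the linearized operator is diagonal, and its two terms have the same sign (Lemma \ref{inverse}). It is therefore invertible. This uses the very change of sign of the quadratic form which leads to linking in \cite{BP}.
\end{enumerate}
The range and bifurcation equations can then be solved together by one contraction. In the resulting solutions the second wave is a small correction to the first. We do not claim that they coincide with the linking solutions of \cite{BP}.

Several ingredients are borrowed. Passing to a short period, in order to replace a coefficient by its mean, is a device of Berti and Bolle \cite{BB}, also used in \cite{BaB}, for periodic solutions of autonomous Dirichlet problems. Perturbation from one travelling wave appears in \cite{Bo} and in Case B of \cite{BP}. The arithmetic conditions go back to \cite{LS,BaP}. The divisor bounds and the argument excluding periodicity are adapted from \cite{BP}, and are proved again here. The translation symmetry is treated by two classical devices: Schmidt's rank one correction, and the removal of a multiplier by a conservation law, as in the Lyapunov centre theorem.

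Section \ref{secA} contains the construction and the proof of Theorem A. Section \ref{secB} deduces Theorem B. The Appendix contains two complements on the hypotheses.

\section{Case A: $\omega_1\in\Q$}\label{secA}

Subsections \ref{setup}--\ref{solve} apply to any real $\omega_1>0$, and will serve for Case B too. In them we assume {\bf(H)}, $\av a\ne0$ and, for some $\alpha>0$ and $0<r_0\le r$,
\begin{equation}\label{coef}
\sum_j|a_j|_{0,\alpha}\,r_0^j<\infty .
\end{equation}
For $\alpha<1/2$ this follows from {\bf(H)} by the Cauchy--Schwarz inequality. The constants $C$, and those implied by $O(\cdot)$, depend only on $f$ and $\alpha$.

\subsection{The Lyapunov--Schmidt decomposition}\label{setup}
Let $0<|\eps|<1$. The linear operator in \eqref{torus} multiplies $e^{\mathrm il\cdot\fhi}$ by $-D_l$, where
\begin{equation}\label{Dl}
D_l=(\omega_1l_1+\eps l_2)(\omega_1l_1+(2+\eps)l_2)=(\omega_1l_1+\omega_2l_2)^2-l_2^2 .
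\end{equation}
The resonant set $\Lambda\subset\Z^2$ consists of the integer points of two lines, on which $D_l$ has opposite signs:
\begin{equation}\label{lines}
D_l=\eps(\eps+2)l_2^2\ \text{ if }l_1=0,\qquad
D_l=\eps(\eps-2)l_2^2\ \text{ if }\omega_1l_1+2l_2=0 .
\end{equation}
Take an integer $K\ge\omega_1/2$ and put
\[
k=\begin{cases}(0,K)&\text{if }\eps\av a>0,\\ (-2K/\omega_1,K)&\text{if }\eps\av a<0.\end{cases}
\]
We \emph{assume that $k\in\Z^2$}. By \eqref{lines}, $D_k/\av a>0$ and $|D_k|\le3K^2|\eps|$. Set
\[
\delta=(D_k/\av a)^{1/(\nu-1)},\qquad u=\delta w .
\]
Let $M$ be the Fourier multiplier with symbol $D_l/D_k$. Then \eqref{torus} becomes
\begin{equation}\label{main}
Mw=g(w),\qquad g(w):=\frac{f(\fhi_1,\delta w)}{\av a\delta^\nu}=(1+b)w^\nu+\delta R(w),
\end{equation}
where $b=a/\av a-1$ has mean zero and $R(w)=\av a^{-1}\sum_{j>\nu}\delta^{j-\nu-1}a_jw^j$.

\smallskip\noindent\emph{The profile.}
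Since $\nu$ is odd, the nonzero solutions of $y''+y^\nu=0$ are periodic and nonconstant. They are analytic, and the scaling $y\mapsto\kappa^{1/(d-1)}y(\kappa\,\cdot)$ preserves the equation. Hence there is a nonconstant $2\pi$-periodic solution $U$, and we may fix $\sigma>0$ with $|U|_{2\sigma}<\infty$. Put
\[
V=\nu U^{\nu-1},\qquad\text{so that }\av V>0 .
\]
We regard $U,U',U'',V$ as functions on $\T^2$ through the phase $\theta=k\cdot\fhi$. On functions of $\theta$ we have $M=-\partial_\theta^2$. In particular $MU=U^\nu$.

\smallskip\noindent\emph{The space.}
Let $X$ be the space of real functions with modes in $\Z\times K\Z$ and
\[
\|w\|=\sum_l|\hat w_l|\Big(1+\frac{|l_1|}{[k_1]}\Big)^{\alpha}e^{\sigma|l_2|/K}<\infty .
\]
The weight is submultiplicative, so $\|w_1w_2\|\le\|w_1\|\|w_2\|$. The norm of a function $h(\theta)$ does not depend on $K$. It equals
\begin{equation}\label{norm1}
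\sum_j|\hat h_j|e^{\sigma|j|}\qquad\text{or}\qquad\sum_j|\hat h_j|(1+|j|)^\alpha e^{\sigma|j|},
\end{equation}
according as $k_1=0$ or not. Also $\|a_j\|\le2^\alpha|a_j|_{0,\alpha}$. Thus $U$, $V$ and $b$ have norm $O(1)$. By \eqref{coef}, if $\delta(\|U\|+1)\le r_0/2$, then $R$, $g$ and their first derivatives are $O(1)$ on the ball $\|w-U\|\le1$.

Finally write $X=Q\oplus P$, where the functions in $Q$ have their modes in $\Lambda$ and those in $P$ have their modes outside $\Lambda$. The projections $\Pi_Q,\Pi_P$ have norm one.

\subsection{The $(Q)$-equation}
The part of $a-\av a$ which couples resonant modes is measured by
\[
\tau=\sum_{j\ne0,\ \omega_1j\in2K\Z}|\hat a_j|(1+|j|)^\alpha,
\]
where $\hat a_j$ are the Fourier coefficients of $a$.

\begin{lem}[Averaging]\label{average}
If $y$ is a product of elements of $Q$, then $\|\Pi_Q(by)\|\le C\tau\|y\|$.
\end{lem}

\begin{proof}
All modes of elements of $Q$ lie in the group $\{l:\omega_1l_1\in2K\Z\}$, and hence so do the modes of $y$. A mode $(j,0)$ of $b$ can therefore contribute to $\Pi_Q(by)$ only if it lies in this group. These modes of $b$ have total norm at most $\tau/|\av a|$.
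\end{proof}

Next we linearize $Mq=\Pi_Q(q^\nu)$ at $q=U$, and add a rank one term to remove the kernel caused by translations:
\[
Ah=Mh-\Pi_Q(Vh)+\av{hU'}U',\qquad h\in Q .
\]

\begin{lem}[Non-degeneracy]\label{inverse}
For every $y\in Q$ there is a unique $h=A^{-1}y\in Q$ with $Ah=y$, and $\|h\|\le C\|y\|$.
\end{lem}

\begin{proof}
Split $Q=Q_1\oplus Q_2$. Here $Q_1$ consists of the functions of $\theta$, constants included, and $Q_2$ of the functions whose modes are nonzero points of the other line in \eqref{lines}. We shall see that $A$ acts separately on these two spaces.

Let $h\in Q_2$. If $l$ is a mode of $h$, then $l+jk\in\Lambda$ only for $j=0$. Hence $\Pi_Q(Vh)=\av Vh$, and also $\av{hU'}=0$. So on $Q_2$ the operator $A$ is a Fourier multiplier. By \eqref{lines} its symbol satisfies
\[
D_l/D_k-\av V\le-\av V<0,
\]
and its inverse has norm at most $1/\av V$.

For $h\in Q_1$ we have $Ah=-h''-Vh+\av{hU'}U'$. Differentiating the translates and the rescalings of $U$ gives two solutions of $h''+Vh=0$, namely
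\[
U'\qquad\text{and}\qquad\theta U'+U/(d-1).
\]
The second is unbounded, so the periodic solutions are the multiples of $U'$. Suppose that $Ah=0$. Multiplying by $U'$ and integrating by parts gives $\av{hU'}=0$. Then $h''+Vh=0$, so $h$ is a multiple of $U'$ orthogonal to $U'$, and $h=0$.

Now $(1-\partial_\theta^2)^{-1}$ is compact on $Q_1$, since its symbol tends to zero. Thus $(1-\partial_\theta^2)^{-1}A$ is an injective compact perturbation of the identity, and it is invertible by the Fredholm alternative. The bound for $A^{-1}$ on $Q_1$ is uniform, because it concerns one fixed operator in one of the two fixed norms \eqref{norm1}.
\end{proof}

\subsection{Solution of the $(Q)$-$(P)$-equations}\label{solve}

\begin{pro}\label{core}
There are $c\in(0,1)$ and $C>0$, depending only on $f$ and $\alpha$, with the following property. Suppose that $0<\beta\le1$ and
\begin{equation}\label{hyp}
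|D_l|\ge\beta\quad\forall\, l\in\Z^2\setminus\Lambda,\qquad\tau\le c,\qquad K^2|\eps|\le c\beta .
\end{equation}
Put $\bar\sigma=\sigma/(2K)$. Then \eqref{torus} has a classical solution $u=\delta(q+p)$, where $q\in Q\setminus\{0\}$ and $p\in P$ belong to $\HH_{\bar\sigma,\alpha+2}$, and
\begin{equation}\label{pest}
|p|_{\bar\sigma,\alpha+2}\le C\Big(\frac K{\omega_1}\Big)^{\alpha+2}\frac{K^2|\eps|}{\beta}.
\end{equation}
Moreover $u$ has two linearly independent modes.
\end{pro}

\begin{proof}
\textbf{Step 1:} \emph{The contraction.}
Let $\rho\in(0,1/2)$ be small, to be fixed in terms of $f$ and $\alpha$. Since $|D_k|\le3c\beta$, we can choose $c$ in terms of $\rho$ and $f$ so that \eqref{hyp} implies
\[
\tau\le\rho^2,\qquad\delta\le\rho^2,\qquad\|M^{-1}\Pi_P\|\le|D_k|/\beta\le\rho^3 .
\]
Give $Q\times P$ the norm $\max\{\|h\|,\|p\|/\rho\}$. Its closed ball $B$ of radius $\rho$ is given by $\|h\|\le\rho$, $\|p\|\le\rho^2$. For $(h,p)\in B$ write $q=U+h$, $w=q+p$, and define
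\[
\mathcal G(h,p)=\big(A^{-1}E,\ M^{-1}\Pi_Pg(w)\big),\qquad E=\Pi_Q\big[g(w)-U^\nu-Vh\big].
\]
By \eqref{main}, $E$ is the sum of the four terms in the following table, which gives bounds on $B$ for them and for their derivatives.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc}
&\text{value}&\partial_h&\partial_p\\\hline
\Pi_Q[q^\nu-U^\nu-Vh]&O(\rho^2)&O(\rho)&0\\
\Pi_Q[bq^\nu]&O(\tau)&O(\tau)&0\\
\Pi_Q[(1+b)(w^\nu-q^\nu)]&O(\rho^2)&O(\rho^2)&O(1)\\
\Pi_Q[\delta R(w)]&O(\delta)&O(\delta)&O(\delta)
\end{array}
\]
The first and third rows follow from the binomial formula. The second is Lemma \ref{average}, applied to $q^\nu$ and to $q^{\nu-1}h_1$ with $h_1\in Q$. The fourth follows from the bounds on $R$.

The second component of $\mathcal G$ and its derivatives are $O(\rho^3)$ in the norm of $X$, and $A^{-1}=O(1)$ by Lemma \ref{inverse}. Hence, in the norm of $Q\times P$, the map $\mathcal G$ has size $O(\rho^2)$ and Lipschitz constant $O(\rho)$ on $B$. For small $\rho$ it is a contraction of $B$ into itself.

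The fixed point satisfies $Ah=E$ and $Mp=\Pi_Pg(w)$. Adding these equations to $MU=U^\nu$, we get
\begin{equation}\label{mult}
Mw+\lambda U'=g(w),\qquad\lambda=\av{hU'} .
\end{equation}

\smallskip\noindent
\textbf{Step 2:} \emph{The multiplier $\lambda$ vanishes.}
Multiply \eqref{mult} by the continuous function $\partial_{\fhi_2}w$ and take the mean. The right side gives zero, because $g(w)\partial_{\fhi_2}w$ is the $\fhi_2$-derivative of a periodic function. By \eqref{mult} we have $Mw\in X$, and Parseval's identity gives
\[
\av{(Mw)\,\partial_{\fhi_2}w}=-\mathrm i\sum_ll_2\frac{D_l}{D_k}|\hat w_l|^2=0,
\]
since the summand is odd in $l$. So $\lambda\av{U'\partial_{\fhi_2}w}=0$. On the other hand,
\begin{equation}\label{nonzero}
K^{-1}\av{U'\partial_{\fhi_2}w}=-\av{U''w}=\av{(U')^2}+O(\rho)\ne0
\end{equation}
for small $\rho$. We now fix $\rho$, and then $c$. Thus $\lambda=0$, and $w$ solves \eqref{main}. By \eqref{nonzero}, some nonzero multiple of $k$ is a mode of $w$. In particular $q\ne0$.

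\smallskip\noindent
\textbf{Step 3:} \emph{Regularity.}
Write $l_2=Kj$, and recall that $\omega_1\le2K$. On $\Lambda$ we have $[l_1]\le2K[j]/\omega_1$. Halving the exponential weight absorbs any power of $[j]$, so $q\in\HH_{\bar\sigma,\alpha+2}$.

For $l\notin\Lambda$, the last expression in \eqref{Dl} and the inequalities $|D_l|\ge\beta$, $\beta\le1$ give
\[
\omega_1[l_1]\le|D_l|^{1/2}+3K[j]\le4K[j]\,(|D_l|/\beta)^{1/2}.
\]
Since $\hat p_l=(D_k/D_l)\widehat{g(w)}_l$, it follows that
\[
[l_1]^2|\hat p_l|\le16\Big(\frac K{\omega_1}\Big)^2\frac{|D_k|}{\beta}\,[j]^2\,|\widehat{g(w)}_l| .
\]
Multiply by $[l_1]^\alpha e^{\sigma|j|/2}$ and sum over $l$. Using
\[
[l_1]\le\frac{2K}{\omega_1}\Big(1+\frac{|l_1|}{[k_1]}\Big),\qquad[j]^2\le Ce^{\sigma|j|/2},\qquad\|g(w)\|\le C,
\]
we obtain \eqref{pest}. Hence $u=\delta w\in\HH_{\bar\sigma,\alpha+2}\subset C^2(\T^2)$ is a classical solution.

\smallskip\noindent
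\textbf{Step 4:} \emph{Two independent modes.}
Suppose that all modes of $u$ lie on one line through the origin. By Step 2 this line is $\R k$, and $u=W(\theta)$ with $W$ nonconstant. Equation \eqref{torus} then reads
\[
f(\fhi_1,W(\theta))=-D_kW''(\theta).
\]
The variables $\fhi_1$ and $\theta$ are independent, because $k_2\ne0$. So $f(\fhi_1,y)$ does not depend on $\fhi_1$ for $y$ in an interval. By analyticity in $y$, every $a_j$ is constant, contrary to {\bf(H)}.
\end{proof}

\subsection{Proof of Theorem A}

\begin{lem}\label{divA}
If $\omega_1=n/m$ and $\eps\in\mathcal B_\gamma$, then $|D_l|\ge\gamma/m^2$ for all $l\notin\Lambda$.
\end{lem}

\begin{proof}
We have
\[
m^2D_l=\big(nl_1+\eps ml_2\big)\big((nl_1+2ml_2)+\eps ml_2\big),
\]
where the integers $nl_1$ and $nl_1+2ml_2$ are nonzero. If $l_2=0$, the product is at least $1$. Otherwise both factors exceed $\gamma/|ml_2|$ in modulus. They differ by $2ml_2$, so one of them has modulus at least $|ml_2|$.
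\end{proof}

\begin{proof}[Proof of Theorem A]
Take $\alpha=\bar s-2<1/2$, so that \eqref{coef} holds, and let $c$ be given by Proposition \ref{core}. Choose an integer $N\ge1$ with
\[
\sum_{|j|\ge2N}|\hat a_j|(1+|j|)^\alpha\le c,
\]
and set
\[
K=Nn,\qquad\beta=\gamma/m^2,\qquad\bar\eps=c/K^2 .
\]
Then $K/\omega_1=Nm$. So $k\in\Z^2$ for either sign of $\eps$, and $\tau\le c$. By Lemma \ref{divA}, all of \eqref{hyp} holds when $|\eps|\gamma^{-1}\le\bar\eps/m^2$.

Let $u=\delta(q+p)$ be the solution given by Proposition \ref{core}, and define $\bar q_\eps$ by $|\eps|^{1/(2d-2)}\bar q_\eps=\delta q$. The modes of $q$ are integer multiples of $(0,K)$ or of $N(2m,-n)$, so $\bar q_\eps$ has the stated form. Estimate \eqref{estA} follows from \eqref{pest}, because
\[
\delta\le C(K^2|\eps|)^{1/(2d-2)},\qquad(K/\omega_1)^{\alpha+2}\le(K/\omega_1)^3 .
\]
The constants depend only on $f$, $\bar s$ and $K$, hence not on $m$ or $\gamma$.

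The estimate for $v$ follows from the inequality $|y(\omega_1t,\omega_2t+\cdot)|_{\bar\sigma}\le|y|_{\bar\sigma,0}$. Finally, every $\eps\in\mathcal B_\gamma$ is irrational. Thus $\omega_1/\omega_2\notin\Q$, and $v$ is quasi-periodic with two frequencies.
\end{proof}

\begin{rem}\label{uniform}
When $\eps\av a>0$, the vector $k$ is always integral, and the proof works with any integer $K\ge N\omega_1$ (the profile $\bar q_-$ may then have period $4\pi$). For this sign, one set of constants therefore serves for all rational $\omega_1$ in a bounded interval $(0,\Omega]$.
\end{rem}

\section{Case B: $\omega_1\notin\Q$}\label{secB}

Now $\Lambda=\{l_1=0\}$ and $\tau=0$, so we can take $K=1$.

\begin{lem}\label{divB}
If $(\eps,\omega_1)\in\mathcal C_\gamma$, then $|D_l|\ge\gamma/3$ whenever $l_1\ne0$.
\end{lem}

\begin{proof}
If $l_2=0$, then $D_l=\omega_1^2l_1^2>1$. Otherwise let $z$ be the larger of $|\omega_1l_1+\eps l_2|$ and $|\omega_1l_1+(2+\eps)l_2|$. Then $|l_2|\le z$ and $|l_1|\le|\omega_1l_1|\le2z$. So the smaller of the two numbers exceeds $\gamma/(3z)$.
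\end{proof}

\begin{proof}[Proof of Theorem B]
Take $\alpha=\bar s$. If the regularity hypothesis is understood as $\sum_j|a_j|_{H^s}r_0^j<\infty$ for some $r_0>0$, then \eqref{coef} follows from the Cauchy--Schwarz inequality. Lemma \ref{pointwise} shows that the pointwise hypothesis in the statement is enough.

Apply Proposition \ref{core} with $K=1$ and $\beta=\gamma/3$, and put $\bar\eps=c/3$. Here $k=(0,1)$ because $\eps\av a>0$, and \eqref{hyp} holds by Lemma \ref{divB}. The function $q$ depends only on $\fhi_2$. Define $\bar q_\eps$ by $|\eps|^{1/(2d-2)}\bar q_\eps=\delta q$. Since $\omega_1>1$, \eqref{pest} gives \eqref{estB}. The assertions about $v$ follow as in Case A, since $\omega_1/\omega_2\notin\Q$ on $\mathcal C_\gamma$.
\end{proof}

\section{Appendix}

The first lemma is needed only in Theorem B, when $\bar s\ge1/2$ and the regularity of $f$ is assumed separately for each $u$.

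\begin{lem}\label{pointwise}
Assume {\bf(H)}, and that $f(\cdot,u)\in H^s(\T)$ for each $u\in(-r,r)$. If $0<\alpha<s-1/2$, then \eqref{coef} holds for some $r_0>0$.
\end{lem}

\begin{proof}
We use Hartogs' lemma \cite[Theorem 1.6.13]{H}: if subharmonic functions $\psi_J$ on an open set are uniformly bounded above and $\limsup\psi_J\le L$ pointwise, then for every $\eta>0$ and every compact subset, $\psi_J\le L+\eta$ on that subset for large $J$.

The Fourier coefficients $\hat f_j(z)$ of $f(\cdot,z)$ are holomorphic for $|z|<r$. By {\bf(H)} we may normalize $f$ so that $\sum_j|\hat f_j(z)|\le1$. The functions
\[
\psi_J(z)=\frac1J\log_2\sum_{2^{J-1}\le|j|<2^J}|\hat f_j(z)|,\qquad J\ge1,
\]
are then nonpositive and subharmonic (or identically $-\infty$). For real $z$, the Cauchy--Schwarz inequality gives $\limsup\psi_J(z)\le1/2-s$.

On each of the half-discs $\{|z|<r/2,\ \pm\operatorname{Im}z>0\}$, bound $\psi_J$ by its integral against harmonic measure. Fatou's lemma gives $\limsup\psi_J(z)\le(1/2-s)\mu(z)$, where $\mu(z)$ is the harmonic measure of the diameter seen from $z$. Since $\mu(z)\to1$ as $z\to0$, Hartogs' lemma yields $\alpha'>\alpha$ and $r_1>0$ such that $\psi_J\le-\alpha'$ on $|z|\le r_1$ for large $J$. So $|f(\cdot,z)|_{0,\alpha}$ is bounded on this disc, and Cauchy's formula gives $|a_j|_{0,\alpha}\le Cr_1^{-j}$.
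\end{proof}

The second lemma records known facts \cite{BaP,BP} about the parameter sets. It is not used in the construction.

\begin{lem}\label{sets}
The sets $\mathcal B_\gamma$ and $\mathcal C_\gamma$ have measure zero. For every $\eps_0>0$, each has uncountably many points with $0<\eps<\eps_0$, and uncountably many with $-\eps_0<\eps<0$.
\end{lem}

\begin{proof}
We use three classical facts \cite{K}. Badly approximable numbers form a null set. A fraction $i/j$ with $|x-i/j|<1/(2j^2)$ is a convergent of the irrational number $x$. A convergent $i/j$ followed by the partial quotient $e$ satisfies $|x-i/j|>1/((e+2)j^2)$.

On $\mathcal B_\gamma$ the number $\eps$ is badly approximable, and on $\mathcal C_\gamma$ so is $\eps/\omega_1$. This proves the first assertion. Next let $x_1=\pm[0;L,\dots]$ with $L$ large, and $x_2=[1;2,\dots]$, where the remaining partial quotients are chosen freely in $\{1,2\}$. By the last two facts, both numbers satisfy $|l_1+xl_2|>1/(4|l_2|)$ for all nonzero integers $l_1,l_2$. Hence $x_1\in\mathcal B_\gamma$. As in \cite{BP}, put $\omega_1=2/(x_2-x_1)$ and $\eps=\omega_1x_1$, so that $2+\eps=\omega_1x_2$. Then $(\eps,\omega_1)\in\mathcal C_\gamma$ unless $x_2+x_1$ or $x_2-x_1$ is rational. For each $x_1$ this excludes only countably many $x_2$.
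\end{proof}

\end{document}
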